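\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\TI}{TI}
\numberwithin{equation}{section}

\begin{document}

\title{Chain Decompositions of $q,t$-Catalan Numbers via Two Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19, 05A17, 05E05}
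\keywords{$q,t$-Catalan numbers, dinv statistic, joint symmetry,
chain decompositions, triangular partitions}

\begin{abstract}
The global chain conjecture arranges all integer partitions in infinite
chains, paired so that each pair contributes a symmetric polynomial to
every $q,t$-Catalan number. Han, Lee, Li, and Loehr reduced it to a
conjecture on local chains, which they verified with computer assistance
for deficit at most $11$. We give a short, self-contained proof of the
global chain conjecture for every deficit. Numbering the cells of the
quadrant along diagonals places each partition at a lattice point. A
recursion in quasi-commuting variables shows that certain counts attached
to these points are invariant under reflection. This gives two involutions,
and the chains are obtained by applying them alternately.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$q,t$-Catalan numbers} were introduced by Garsia and
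Haiman~\cite{GH96} as sums of rational functions arising from Macdonald
polynomials. Haglund~\cite{Hag03} and Haiman found descriptions by weighted
Dyck paths, which were established by Garsia and Haglund~\cite{GH02};
see~\cite{Hag08} for the history. Replacing each path by the partition that
it cuts out of the staircase $\Delta_n=(n-1,\ldots,2,1)$ gives
\[ \Cat_n(q,t)=\sum_{\gamma\subseteq\Delta_n}
   q^{\binom n2-|\gamma|}t^{\dinv(\gamma)}. \]
We take this formula as the definition. For a set $\calS$ of partitions,
$\Cat_{n,\calS}(q,t)$ denotes the part of the sum with $\gamma\in\calS$.

To explain the symmetry $\Cat_n(q,t)=\Cat_n(t,q)$, Lee, Li, and
Loehr~\cite{LLL18} proposed dividing the partitions of each \emph{deficit}
$k=|\gamma|-\dinv(\gamma)$ into infinite chains $\C_\mu$, one for each
partition $\mu$ of $k$. The chains should be closed under an explicit
successor map $\nu$ and should end in prescribed tails. They should also be
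paired by an involution $\mu\mapsto\mu^*$ with the \emph{opposite property}
\[ \Cat_{n,\C_\mu}(q,t)=\Cat_{n,\C_{\mu^*}}(t,q)\qquad\text{for all }n\geq0. \]
By the \emph{global chain conjecture} we mean the precise form of this
proposal given in~\cite[Conjecture~2.2]{HLLL}.

We recall what was known. Chains for $k\leq9$ were found in~\cite{LLL18} by
computer search. Han, Lee, Li, and Loehr~\cite{HLLL} proved that the global
conjecture follows from a conjecture about smaller pieces called local
chains, and they tabulated such pieces for $k\leq 11$. They obtained in this
way the global chains for $k\leq11$, and hence the symmetry of the terms of
$\Cat_n(q,t)$ of degree at least $\binom n2-11$. Their sequel~\cite{HLLL21}
lengthens the tails and studies the chains indexed by flagpole partitions.
For the symmetry alone there has been much recent progress. Hawkes treated
$k\leq 2n-8$ in~\cite{Haw1}, and then constructed an involution exchanging
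area and dinv on all Dyck paths~\cite{Haw2}. Baek, Hwang, La, and Yang gave
an elementary proof of the Garsia--Haiman formula~\cite{BHLY1} and derived a
bijection from it~\cite{BHLY2}. To our knowledge, the chain conjecture has
remained open for $k\geq12$.

This paper proves the global chain conjecture for all $k$
(Theorem~\ref{thm:main}). Thus the conclusion of~\cite[Theorem~3.10]{HLLL}
holds without its hypothesis, and the bound $11$ disappears. The proof needs
no local chains and no tables, and it does not depend on any of the results
just quoted. The main idea is to pass from $\Delta_{n-1}$ to $\Delta_n$ one
cell at a time. The map $\nu$ then becomes a shift by one cell, and each
intermediate shape has a symmetric polynomial of its own. These extra
symmetries say that the places where pieces of chains begin are
symmetrically distributed, as are the places where they end. \emph{Any} two
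involutions realizing these two symmetries assemble the pieces into opposite
chains.

The intermediate shapes are triangular partitions, so the symmetry of their
polynomials is a known consequence of the shuffle theorem of Blasiak, Haiman,
Morse, Pun, and Seelinger~\cite{BHMPS}; see also~\cite{BM}. We prove it
directly, by adding one parameter to the generating function form of Hawkes's
recursion~\cite{Haw2}. Most of the work in~\cite{Haw2} goes into a rule for
moving a Dyck word past other words (Claims~4--8 there), which is obtained
from exchange bijections and repeated use of the involution principle. Here
the rule is checked for the empty Dyck word, and a derivation supplies the
other cases. So Section~\ref{sec:symmetry} by itself is also a shorter proof
of $\Cat_n(q,t)=\Cat_n(t,q)$, although it is not a bijective one.

The paper has three further sections. Section~\ref{sec:background} sets up
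the notation, proves the facts we need about $\nu$ and the tails, and states
the theorem. Section~\ref{sec:symmetry} proves the symmetry for the
intermediate shapes. Section~\ref{sec:chains} builds the chains and works
through an example.

\section{Background}
\label{sec:background}

The objects in this section come from~\cite{LLL18,HLLL}, apart from the
labeling of cells and the statistics defined from it. The basic properties of
$\nu$ and of the tails are due to~\cite[Lemmas~2.3, 6.7, 6.8]{LLL18}. We
reprove them in the form required later.

\subsection{Partition Statistics}

We identify a partition $\gamma$ with its diagram
$\{(i,j)\in\Z_{>0}^2: j\leq\gamma_i\}$, and write $|\gamma|$ for its size,
$\ell(\gamma)$ for its number of parts, and $\gamma'$ for its conjugate. The
cell $(i,j)\in\gamma$ has \emph{arm} $\gamma_i-j$ and \emph{leg}
$\gamma'_j-i$. Let $\dinv(\gamma)$ count the cells whose arm minus leg is $0$
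or $1$, and let $\defc(\gamma)=|\gamma|-\dinv(\gamma)$. For $n\geq0$, the
staircase $\Delta_n$ consists of the cells with $i+j\leq n$.

Give the cell $(i,j)$ the \emph{label} $\binom{i+j-1}{2}+i$:
\[ \begin{array}{ccccc}
 1&2&4&7&\cdots\\ 3&5&8\\ 6&9\\ 10 \end{array} \]
The labels in $\Delta_n$ are $1,\ldots,\binom n2$. We attach the following
data to a partition $\gamma$.
\begin{itemize}
\item $\last(\gamma)$ is the largest label in $\gamma$, or $0$ if $\gamma$ is
 empty. So $\gamma\subseteq\Delta_n$ iff $\last(\gamma)\leq\binom n2$.
\item A \emph{gap} of $\gamma$ is a label less than $\last(\gamma)$ that is
 not in $\gamma$. The number of gaps is $\gap(\gamma)=\last(\gamma)-|\gamma|$.
\item The \emph{gap pattern} is
 $D(\gamma)=\{\last(\gamma)-g: g\text{ is a gap of }\gamma\}$. Together with
 $\last(\gamma)$, it determines $\gamma$.
\end{itemize}

\begin{example}
The partition $\gamma=(2,2,1,1)$ has dinv $2$ and deficit $4$. Its labels are
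$1,2,3,5,6,10$, so $\last(\gamma)=10$, $\gap(\gamma)=4$, and
$D(\gamma)=\{1,2,3,6\}$.
\end{example}

\subsection{Dyck Vectors}

For any integer word $v=(v_1,\ldots,v_n)$, put
\[ \area(v)=v_1+\cdots+v_n,\qquad
   \dinv(v)=\#\{i<j: v_i-v_j\in\{0,1\}\}. \]
A \emph{Dyck vector} is a word of nonnegative integers that is empty or starts
with $0$, and in which $v_{i+1}\leq v_i+1$ for all $i<n$. Setting
$v_i=i-1-\gamma_{n+1-i}$ gives a bijection from the partitions
$\gamma\subseteq\Delta_n$ to the Dyck vectors of length $n$. Under this
bijection, $\area(v)=\binom n2-|\gamma|$, and for $0\leq i\leq n-2$,
\begin{equation}\label{eq:diagonal}
 \gamma\text{ contains the label }\tbinom n2-i
 \quad\Longleftrightarrow\quad v_{i+2}=0,
\end{equation}
because this label belongs to the cell $(n-1-i,i+1)$.

It is standard that $\dinv(v)=\dinv(\gamma)$~\cite[Lemma~4.4.1]{HHLRU}, and
we recall the reason. The border of $\gamma$ is a Dyck path whose $i$th north
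step starts at height $v_i$ above the diagonal. Match the north and east steps
as parentheses. A cell of $\gamma$ corresponds to an east step $e$ and a later
north step, say the $j$th. Its arm and leg count the east and north steps
strictly between these two. If $e$ is matched with the $i$th north step, then
$e$ ends at height $v_i$, so arm minus leg equals $v_i-v_j$. North steps
between the $i$th one and $e$ start above height $v_i$. Hence each pair $i<j$
counted by $\dinv(v)$ comes from exactly one cell.

\subsection{The Successor Map and the Tails}

Let $\ell=\ell(\gamma)$. If $\gamma_1\leq\ell+2$, the \emph{successor} of
$\gamma$ is the partition
\[ \nu(\gamma)=(\ell+1,\gamma_1-1,\ldots,\gamma_\ell-1). \]
Otherwise $\nu(\gamma)$ is undefined.

\begin{lemma}\label{lem:nu}
Let $L$ be the set of labels in $\gamma$. Then $\nu(\gamma)$ is defined iff
$\{1\}\cup(L+1)$ is the set of labels in a partition, and in that case this
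partition is $\nu(\gamma)$. The map $\nu$ is injective, adds $1$ to $\last$
and to $\dinv$, and preserves $D$, $\gap$, and $\defc$.
\end{lemma}
\begin{proof}
Adding $1$ to a label moves $(i,j)$ to $(i+1,j-1)$ if $j>1$, and moves $(i,1)$
to $(1,i+1)$. So $\{1\}\cup(L+1)$ fills left-justified rows of lengths
$\ell+1,\gamma_1-1,\ldots,\gamma_\ell-1$. This proves everything except the
claims about dinv and deficit.

Take $n$ large and put $d=n-\ell-1$. The Dyck vectors of $\gamma$ and
$\nu(\gamma)$ are
\[ (0,1,\ldots,d-1,d,w)\qquad\text{and}\qquad(0,1,\ldots,d-1,w,d-1) \]
for the same word $w$ of length $\ell$. Suppose $s$ entries of $w$ lie in
$\{d-1,d\}$. The deleted entry $d$ belongs to $s$ pairs counted by dinv, and
the appended entry $d-1$ belongs to $s+1$. So dinv increases by $1$, as does
the size.
\end{proof}

Let $\mu$ be a partition with $n_i$ parts equal to $i$, and let
$N=\mu_1+\ell(\mu)+1$. Define $\TI(\mu)\subseteq\Delta_N$ to be the partition
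with Dyck vector
\begin{equation}\label{eq:TI}
 (0,\ 0,1^{n_1},\ 0,1^{n_2},\ \ldots,\ 0,1^{n_{\mu_1}}),
\end{equation}
where exponents denote repetition. For the empty partition this vector is
$(0)$. Put $\tail(\mu)=\{\nu^m(\TI(\mu)):m\geq0\}$.

\begin{lemma}\label{lem:tail}
\textup{(a)} All the iterates $\nu^m(\TI(\mu))$ are defined. They have deficit
$|\mu|$ and have $\ell(\mu)$ gaps. Different partitions $\mu$ have disjoint
tails.

\textup{(b)} If $\defc(\gamma)=k$, $\gap(\gamma)=b$, and
$\last(\gamma)=\binom n2$ with $n>k+2b$, then $\gamma$ lies in some tail.
\end{lemma}
\begin{proof}
(a) Let $v$ be the vector~\eqref{eq:TI}. The pairs not counted by $\dinv(v)$
consist of a $0$ and a later $1$, and there are
$\sum_i(i+1)n_i=|\mu|+\area(v)$ of them. So $\TI(\mu)$ has deficit $|\mu|$.
By~\eqref{eq:diagonal}, its last label is $\binom N2$ and its gap pattern is
$D_\mu=\{i:v_{i+2}=1\}$, a set of size $\ell(\mu)$. The map $\mu\mapsto D_\mu$
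is a bijection from partitions to finite sets of positive integers, and
$\max D_\mu=N-2$ when $\mu$ is nonempty.

For $c\geq\binom N2$, let $L_c=\{1,\ldots,c\}\setminus(c-D_\mu)$. A label in
$c-D_\mu$ is at least $c-N+2>\binom{N-1}2$, so its cell $(i,j)$ has
$i+j\geq N$. A step right or down from this cell raises the label by at least
$N-1$, and thus beyond $c$. Therefore the complement of $L_c$ is closed under
such steps, which means that $L_c$ is the set of labels in a partition. Since
$L_{c+1}=\{1\}\cup(L_c+1)$, Lemma~\ref{lem:nu} shows that all the iterates
exist and that
\begin{equation}\label{eq:tail}
 \tail(\mu)=\bigl\{\gamma: D(\gamma)=D_\mu,\
 \last(\gamma)\geq\tbinom N2\bigr\}.
\end{equation}
Part (a) follows.

(b) The Dyck vector of $\gamma$ of length $n$ has area $b$, so it has at least
$n-b$ zeros. Exactly $k+b$ of its pairs are not counted by dinv. An entry
greater than $1$ would form such a pair with every zero, which is impossible
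because $n-b>k+b$. So $\gamma$ contains $\Delta_{n-1}$, and
$D(\gamma)\subseteq\{1,\ldots,n-2\}$. Hence $D(\gamma)=D_\mu$ for some $\mu$
with $N\leq n$, and~\eqref{eq:tail} applies.
\end{proof}

\subsection{The Global Chain Theorem}

Our main result is the following statement, which is Conjecture~2.2
of~\cite{HLLL}.

\begin{theorem}\label{thm:main}
There are sets of partitions $\C_\mu$, one for each partition $\mu$, and a
size-preserving involution $\mu\mapsto\mu^*$, such that:
\begin{enumerate}
\item[(a)] No two of the sets $\C_\mu$ intersect.
\item[(b)] Every member of $\C_\mu$ has deficit $|\mu|$.
\item[(c)] The statistic $\dinv$ maps $\C_\mu$ bijectively onto
 $\Z_{\geq\ell(\mu^*)}$.
\item[(d)] Every partition of deficit $k$ lies in some $\C_\mu$ with $|\mu|=k$.
\item[(e)] $\C_\mu$ contains $\tail(\mu)$.
\item[(f)] $\C_\mu$ is closed under $\nu$, wherever $\nu$ is defined.
\item[(g)] $\Cat_{n,\C_\mu}(q,t)=\Cat_{n,\C_{\mu^*}}(t,q)$ for all $n\geq0$.
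\end{enumerate}
\end{theorem}

\section{Symmetry Between the Staircases}
\label{sec:symmetry}

This section proves that the polynomials
\[ A_c(q,t)=\sum_{\gamma:\ \last(\gamma)\leq c}q^{c-|\gamma|}t^{\dinv(\gamma)}
 \qquad(c\geq0) \]
are symmetric. Note that $A_c=\Cat_n$ when $c=\binom n2$.
Section~\ref{subsec:words} expresses $A_c$ through an algebra of words,
Section~\ref{subsec:passage} proves one commutation rule in this algebra, and
Section~\ref{subsec:recursion} deduces a recursion with symmetric
coefficients.

\subsection{An Algebra of Words}
\label{subsec:words}

Consider the algebra over $\Q(t)[q]$ with generators $x_{-1},x_0,x_1,\ldots$
and relations
\[ x_{a+1}x_a=t\,x_ax_{a+1},\qquad x_ax_b=x_bx_a\quad\text{if }|a-b|\geq2. \]
Write $y=x_{-1}$ and $x_v=x_{v_1}\cdots x_{v_n}$. The monomials $x_v$ with $v$
weakly increasing form a basis, and we allow infinite linear combinations of
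basis monomials of any fixed degree. The rule
\[ \varphi(x_v)=q^{\area(v)}t^{\dinv(v)} \]
respects the relations. It defines a linear map with values in $\Q(t)((q))$,
since only finitely many words of a given length have area below a given
bound. Let $f\mapsto f^+$ be the endomorphism that replaces each $x_a$ by
$x_{a+1}$. Then
\begin{align}
 \varphi(f^+g)&=q^d\varphi(gf)
   &&\text{if $f$ is homogeneous of degree $d$,}\label{eq:rotate}\\
 \varphi(yg)&=q^{-1}\varphi(g)
   &&\text{if $g$ does not involve $y$.}\label{eq:drop}
\end{align}
The first rule holds because $(a+1)-b\in\{0,1\}$ iff $b-a\in\{0,1\}$. The
second holds because an initial $-1$ forms no dinv pair with a nonnegative
entry. All maps act coefficientwise on power series in central variables
$z,z_1,z_2,\ldots$.

Let $R_j$ be the sum of $x_v$ over the Dyck vectors $v$ of length $j$, and set
\[ Y_j=yR_j,\qquad R(z)=\sum_{j\geq0}z^jR_j,\qquad
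   T_m(z)=\sum_{j\geq m}z^{j+1}Y_j^+R(z). \]
Cut a nonempty Dyck vector just before its second zero, or at its end if there
is no second zero. This writes it uniquely as a $0$, then a Dyck vector with
all entries raised by $1$, then another Dyck vector. Since $Y_j^+=x_0R_j^+$,
the series $T_m$ enumerates the Dyck vectors of length greater than $m$ with
$v_2,\ldots,v_{m+1}>0$. In particular,
\begin{equation}\label{eq:return}
 R-1=T_0=zx_0R^+R,
\end{equation}
and~\eqref{eq:diagonal} gives
\begin{equation}\label{eq:A}
 A_{\binom n2-m}(q,t)=q^{-m}\,[z^n]\,\varphi(T_m(z))\qquad(0\leq m<n).
\end{equation}

Next let $E(z)=\sum_J(-z)^{|J|}x_J$, where $x_J=\prod_{a\in J}x_a$ and $J$
runs over the finite subsets of $\Z_{\geq0}$ with no two consecutive elements.
Separating the sets that contain $0$, we get
\begin{equation}\label{eq:E}
 E=E^+-zx_0E^{++}.
\end{equation}
Multiplying on the right by $E^{-1}$ shows that $F=E^+E^{-1}$ satisfies
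$F-1=zx_0F^+F$. This equation determines the coefficients of $F$ recursively,
so comparison with~\eqref{eq:return} yields
\begin{equation}\label{eq:R}
 R=E^+E^{-1}.
\end{equation}
This identity is a classical one in the theory of heaps~\cite{Vie}.

\subsection{The Passage Rule}
\label{subsec:passage}

Let $H=\sum_{a\geq0}x_a$, and define a derivation by
$\delta f=(Hf-fH)/(t-1)$. The last formula in the next lemma is a generating
function form of Hawkes's passage rules~\cite[Claims~7 and~8]{Haw2}. The idea
of treating the coefficients of $E$ as conserved quantities, with $\delta$ as
a time shift, comes from the work of Di~Francesco and Kedem on quantum
$Q$-systems; see~\cite{DK1,DK2}.

\begin{lemma}\label{lem:passage}
We have $\delta E=0$. For all $j\geq0$, we have $\delta Y_j=Y_{j+1}$ and
\begin{equation}\label{eq:passage}
 E(z)\,Y_j\,E(z)^{-1}=\frac{1-tz\delta}{1-z\delta}\,Y_j.
\end{equation}
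\end{lemma}
\begin{proof}
A generator $x_a$ commutes with a monomial $x_J$ of $E$ unless exactly one of
$a-1$ and $a+1$ lies in $J$. In that case $J\cup\{a\}$ contains exactly one
pair $\{b,b+1\}$ of consecutive integers. Each set of this kind contributes
twice to $HE-EH$, once with $a=b$ and once with $a=b+1$, and the two
contributions are opposite. So $\delta E=0$.

It follows that $H^+=H-x_0$ commutes with $E^+=E^{++}-zx_1E^{+++}$. Hence
\[ \delta E^+=\frac{x_0E^+-E^+x_0}{t-1}=zx_0x_1E^{+++}=x_0(E^{++}-E^+). \]
Since $\delta y=yx_0$, we obtain $z\,\delta(yE^+)=zyx_0E^{++}=y(E^+-E)$.
Multiplying on the right by $E^{-1}$ gives $z\,\delta(yR)=y(R-1)$, that is,
$\delta Y_j=Y_{j+1}$.

Finally, \eqref{eq:E} and~\eqref{eq:R} give
\[ Ey=y(E^+-tzx_0E^{++})=y\bigl(tE+(1-t)E^+\bigr)=\bigl(ty+(1-t)yR\bigr)E. \]
As $yR=(1-z\delta)^{-1}y$, this is~\eqref{eq:passage} for $j=0$. Applying
$\delta^j$ and using $\delta E=0$ gives the general case.
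\end{proof}

\subsection{A Recursion with Symmetric Coefficients}
\label{subsec:recursion}

The products $G_r$ below encode the families of sentences in~\cite{Haw2}, and
the case $m=0$ of~\eqref{eq:key} corresponds to Claim~9 of that paper.

\begin{proposition}\label{prop:symmetry}
For every $c\geq0$, $A_c(q,t)=A_c(t,q)$.
\end{proposition}
\begin{proof}
Let $\Lambda=\Z[q+t,qt]$ be the ring of symmetric polynomials. Define
\[ G_0=1,\qquad G_r=E(z_r)^{-1}G_{r-1}E(qz_r),\qquad
   W_{r,j}=\varphi(R_jG_r), \]
so that $W_{r,j}$ is a power series in $z_1,\ldots,z_r$. For $r\geq1$, also
define
\[ K_r(u)=\prod_{l=1}^{r}\frac{1-z_lu}{(1-qz_lu)(1-tz_lu)}\,
   \prod_{l=1}^{r-1}(1-qtz_lu)=\sum_{i\geq0}\kappa_{r,i}u^i. \]
Each $\kappa_{r,i}$ is homogeneous of degree $i$ in $z_1,\ldots,z_r$, with
coefficients in $\Lambda$.

\emph{Step 1.} We derive two identities for $r\geq1$. Write $z=z_r$.
By~\eqref{eq:R} and~\eqref{eq:rotate}, $\varphi(R(z)G_{r-1})=\varphi(G_r)$,
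which says that
\begin{equation}\label{eq:easy}
 W_{r,0}=\sum_{j\geq0}z_r^jW_{r-1,j}.
\end{equation}
Next write $T_m(z)=\sum_{j\geq m}z^{j+1}(Y_jE(z))^+E(z)^{-1}$, and
use~\eqref{eq:rotate} to move the shifted factor to the right end. For
$m\geq0$ this gives
\begin{equation}\label{eq:key}
\begin{split}
 \varphi(T_m(z)G_{r-1})
 &=(qz)^{m+1}\,\varphi\Bigl(E(z)^{-1}G_{r-1}
     \Bigl(\frac{1}{1-qz\delta}\,Y_m\Bigr)E(qz)\Bigr)\\
 &=(qz)^{m+1}\,\varphi\bigl((K_r(\delta)Y_m)\,G_r\bigr)\\
 &=q^mz^{m+1}\sum_{i\geq0}\kappa_{r,i}W_{r,m+i}.
\end{split}
\end{equation}
For the second equality, we move the combination of $Y_j$'s to the left end.
By Lemma~\ref{lem:passage}, passing $E(qz_l)$ applies
$(1-qtz_l\delta)/(1-qz_l\delta)$ to it, for each $l<r$. Passing $E(z_l)^{-1}$
applies $(1-z_l\delta)/(1-tz_l\delta)$, for each $l\leq r$. The third equality
follows from $\delta^iY_m=yR_{m+i}$ and~\eqref{eq:drop}.

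\emph{Step 2.} We show that all coefficients of all the series $W_{r,j}$ lie
in $\Lambda$. Say that the coefficient of a monomial of degree $d$ in
$W_{r,j}$ has \emph{weight} $j+d$. We use induction on the weight and, for
fixed weight, on $r$. We have $W_{0,0}=1$. For $r\geq1$,
equation~\eqref{eq:easy} identifies each coefficient of $W_{r,0}$ with a
coefficient of the same weight and smaller $r$. For $j\geq1$,
apply~\eqref{eq:key} with $m=0$ and with $r+1$ in place of $r$. Since
$T_0=R-1$, we get
\[ W_{r,j}=[z_{r+1}^{j-1}]\sum_{i\geq0}\kappa_{r+1,i}W_{r+1,i}. \]
Because $\kappa_{r+1,i}$ is homogeneous of degree $i$, this writes each
coefficient of $W_{r,j}$ as a finite $\Lambda$-linear combination of
coefficients whose weight is smaller by one.

\emph{Step 3.} Taking $r=1$ in~\eqref{eq:key}, we see that
$q^{-m}\varphi(T_m(z))$ has coefficients in $\Lambda$. Every $c\geq0$ equals
$\binom n2-m$ for some $0\leq m<n$, so~\eqref{eq:A} completes the proof.
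\end{proof}

\begin{example}
Take $n=3$ and $m=1$, so $c=2$. Since $G_1=1+(1-q)Hz_1+\cdots$, we have
$W_{1,1}=1+(q+t-qt)z_1+\cdots$ and $W_{1,2}=(q+t)+\cdots$. Also
$\kappa_{1,1}=(q+t-1)z_1$. Then~\eqref{eq:key} gives
\[ A_2=(q+t-qt)+(q+t-1)(q+t)=q^2+qt+t^2, \]
in agreement with the direct sum over the partitions $\emptyset$, $(1)$,
and $(2)$.
\end{example}

\section{Runs and Global Chains}
\label{sec:chains}

Throughout this section we fix $k\geq0$ and work with the partitions of
deficit $k$. Section~\ref{subsec:runs} groups them into runs and defines two
involutions on runs. Section~\ref{subsec:proof} joins the runs into chains,
and Section~\ref{subsec:example} illustrates the construction.

\subsection{Runs}
\label{subsec:runs}

Place each partition $\gamma$ of deficit $k$ at the lattice point
$(\dinv(\gamma),\gap(\gamma))$. A partition at $(a,b)$ has size $a+k$ and last
label $a+b+k$. For $a,b\in\Z$, let $p(a,b)$ be the number of partitions at
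$(a,b)$, and put
\[ s(a,b)=p(a,b)-p(a-1,b). \]

\begin{lemma}\label{lem:s}
For all $a,b$, we have $s(a,b)=s(b,a)$.
\end{lemma}
\begin{proof}
Let $M(a,b)=\sum_{b'\leq b}p(a,b')$. If $a,b\geq0$, this is the coefficient of
$q^bt^a$ in $A_{a+b+k}$, and otherwise it is zero. So $M(a,b)=M(b,a)$ by
Proposition~\ref{prop:symmetry}. Now use
\[ s(a,b)=M(a,b)-M(a-1,b)-M(a,b-1)+M(a-1,b-1).\qedhere \]
\end{proof}

By Lemma~\ref{lem:nu}, the map $\nu$ matches some of the partitions at
$(a-1,b)$ with some of those at $(a,b)$. For each $(a,b)$, enlarge this
matching arbitrarily until one of the two sets is exhausted. The enlarged
matchings link the partitions into disjoint sequences, which we call
\emph{runs}. Each run is closed under $\nu$ and $\nu^{-1}$. The members of a
run occupy consecutive points $(a,b),(a+1,b),\ldots$ of a horizontal line. We
say that the run has \emph{height} $b$ and \emph{opens} at $(a,b)$. If it is
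finite and its final point is $(a'-1,b)$, we say that it \emph{closes} at
$(a',b)$.

\begin{lemma}\label{lem:runs}
\textup{(a)} There is an involution $\alpha$ on the set of all runs such that
if $\calS$ opens at $(a,b)$, then $\alpha\calS$ opens at $(b,a)$.

\textup{(b)} There is an involution $\beta$ on the set of finite runs such
that if $\calS$ closes at $(a,b)$, then $\beta\calS$ closes at $(b,a)$.

\textup{(c)} Sending $\mu$ to the run containing $\tail(\mu)$ is a bijection
from the partitions of $k$ to the infinite runs. This run has height
$\ell(\mu)$.
\end{lemma}
\begin{proof}
Since each matching exhausts one of its two sides, exactly $\max(s(a,b),0)$
runs open at $(a,b)$, and exactly $\max(-s(a,b),0)$ runs close there. By
Lemma~\ref{lem:s}, both numbers are symmetric in $a$ and $b$. For $a<b$, pair
the runs opening at $(a,b)$ with those opening at $(b,a)$ in any way, and fix
every run that opens on the diagonal. This defines $\alpha$. The same
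procedure with closing points defines $\beta$.

By Lemma~\ref{lem:tail}(a), $\tail(\mu)$ lies in an infinite run of height
$\ell(\mu)$. A run has at most one member with a given dinv, so it cannot
contain two disjoint tails. Conversely, in an infinite run $\gap$ is constant
and $\last$ takes all sufficiently large values. By Lemma~\ref{lem:tail}(b),
the run meets a tail, and therefore contains it.
\end{proof}

\subsection{Assembling the Chains}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any $\alpha$ and $\beta$ as in Lemma~\ref{lem:runs}.

\emph{Step 1.} We define $\C_\mu$ and $\mu^*$ for a partition $\mu$ of $k$.
Suppose a run $\calS$ opens at $(a,b)$ and $\alpha\calS$ is finite. Then
$\alpha\calS$ opens at $(b,a)$ and closes at $(b',a)$ for some $b'>b$, so
$\beta\alpha\calS$ closes at $(a,b')$. Thus $\beta\alpha\calS$ is higher than
$\calS$, and its dinv values stop just before those of $\calS$ start.

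Let $\calS_0$ be the run containing $\tail(\mu)$, and put
$\calS_{i+1}=\beta\alpha\calS_i$ as long as $\alpha\calS_i$ is finite. If
$\calS_i$ opens at $(a_i,b_i)$, then
\begin{equation}\label{eq:monotone}
 a_0>a_1>a_2>\cdots\qquad\text{and}\qquad b_0<b_1<b_2<\cdots.
\end{equation}
Since $a_i\geq0$, we reach a run $\calS_r$ for which $\alpha\calS_r$ is
infinite. Let $\mu^*$ be the partition of $k$ whose tail lies in
$\alpha\calS_r$, and set
\[ \C_\mu=\calS_r\cup\cdots\cup\calS_1\cup\calS_0. \]
Properties (b), (e), and (f) hold by construction. Each integer $a\geq a_r$ is
the dinv of exactly one member of $\C_\mu$, and no smaller value occurs. As
$a_r$ is the height of $\alpha\calS_r$, it equals $\ell(\mu^*)$. This
proves~(c).

\emph{Step 2.} We prove (a) and (d). The map $\beta\alpha$ is a bijection from
the runs $\calS$ with $\alpha\calS$ finite onto the finite runs. Its inverse
$\alpha\beta$ lowers the height. So from any run, repeated application of
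$\alpha\beta$ leads to a unique infinite run. By Lemma~\ref{lem:runs}(c),
every run therefore occurs in exactly one chain.

\emph{Step 3.} We identify $\C_{\mu^*}$. For $0\leq i<r$, the run
$\calS_{i+1}$ is finite and
\[ \beta\alpha(\alpha\calS_{i+1})=\beta\calS_{i+1}=\alpha\calS_i. \]
So Step~1, applied to $\mu^*$, produces the runs
$\alpha\calS_r,\ldots,\alpha\calS_0$. It stops there, because
$\alpha(\alpha\calS_0)=\calS_0$ is infinite. Hence $\mu^{**}=\mu$, and the
runs of $\C_{\mu^*}$ open at the points $(b_i,a_i)$.

\emph{Step 4.} We prove (g). Let $U_\mu$ be the set of pairs $(a,b)$ such that
$\C_\mu$ has a member with dinv $a$ and at most $b$ gaps. Step~1
and~\eqref{eq:monotone} show that
\[ U_\mu=\bigcup_{i=0}^r\{(a,b)\in\Z^2:a\geq a_i,\ b\geq b_i\}. \]
By Step~3, $U_{\mu^*}$ is the reflection of $U_\mu$ in the diagonal. A
partition of deficit $k$ and dinv $a$ fits in $\Delta_n$ iff it has at most
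$b=\binom n2-k-a$ gaps, and it then contributes $q^bt^a$ to $\Cat_n(q,t)$.
Therefore
\[ \Cat_{n,\C_\mu}(q,t)
  =\sum_{\substack{(a,b)\in U_\mu\\ a+b=\binom n2-k}}q^bt^a
  =\Cat_{n,\C_{\mu^*}}(t,q).\qedhere \]
\end{proof}

\subsection{An Example and a Comparison with Local Chains}
\label{subsec:example}

\begin{example}
Let $k=4$ and $\mu=(3,1)$. Writing partitions without commas, the construction
visits the following runs.
\begin{center}
\begin{tabular}{llcc}
run & members & opens & closes\\\hline
$\calS_0$ & $44311,\ldots$ & $(9,2)$ & never\\
$\alpha\calS_0$ & $21111,\ 61$ & $(2,9)$ & $(4,9)$\\
$\calS_1$ & $2211,\ 511,\ 44,\ 333,\ 4222,\ 53111,\ 642$ & $(2,4)$ & $(9,4)$\\
$\alpha\calS_1$ & $3221,\ldots$ & $(4,2)$ & never\\\hline
\end{tabular}
\end{center}
The first run is $\tail(3,1)$ and the last is $\tail(2,2)$. So
$\mu^*=(2,2)$, with $\C_{(3,1)}=\calS_1\cup\calS_0$ and
$\C_{(2,2)}=\alpha\calS_0\cup\alpha\calS_1$. These agree with the chains
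listed in~\cite[Section~4.2]{HLLL}.
\end{example}

\begin{remark}
The plan of building a chain backward from its tail, so that the pieces of the
opposite chain appear in reverse order, is taken from the proof
of~\cite[Theorem~3.10]{HLLL}. That paper records only the least $n$ with
$\gamma\subseteq\Delta_n$, which amounts to rounding $\last(\gamma)$ up to a
triangular number. The rounding turns our horizontal runs into its staircase
sequences, and a local chain plays the role of a run together with the
beginning of the next one. The local chain
conjecture~\cite[Conjecture~3.9]{HLLL} also requires strict rises and falls of
the rounded values. Theorem~\ref{thm:main} does not need these, and we make no
claim about that conjecture.
\end{remark}

\end{document}
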